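\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\newcommand{\dcut}{\delta_{\square}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}

\title[Sharp Sampling Lemmas for unbounded kernels]{Sharp Sampling Lemmas and a limit law for the cut norm of unbounded kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

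\begin{document}

\begin{abstract}
Fekete and Kunszenti-Kov\'acs proved that sampling $k$ points changes the cut norm of a kernel $U\in L^p([0,1]^2)$, $p>3$, by $O(k^{-\frac14+\frac1{4p}})$ with high probability. We find the optimal bound for every $p>1$, as a function of both $k$ and the failure probability. For $U\in L^2$ we also determine the exact asymptotics: the error, multiplied by $\sqrt k$, converges in distribution to the supremum of a Gaussian process indexed by the optimal cuts of $U$. For vector valued kernels, a uniform sampling lemma holds precisely when the target space has nontrivial Rademacher type.

We then show that for every $p>1$ the cut distance between $U$ and its sample is $O((\ln k)^{-1/2})$, as for bounded kernels. In expectation this holds on the Zygmund class $L\sqrt{\log L}$, and this integrability condition is sharp. Finally, $p=2$ is the exact threshold for almost sure convergence of arbitrarily coupled samples.
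\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cut norm of Frieze and Kannan \cite{FK} measures a matrix, or a kernel on $[0,1]^2$, by its largest sum over a rectangle. Its use in graph limit theory rests on two facts about sampling. The First Sampling Lemma, which goes back to Alon, Fernandez de la Vega, Kannan and Karpinski \cite{Alon}, says that a random $k$-sample has nearly the same cut norm as the kernel. The Second Sampling Lemma says that the sample is close to the kernel in the cut distance. For bounded kernels, Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi \cite{Borgs} proved these with errors $O(k^{-1/4})$ and $O((\ln k)^{-1/2})$. The second rate is optimal, see Klopp and Verzelen \cite{KV}.

Limits of sparse or weighted graphs lead to unbounded kernels, as in the $L^p$ theory of Borgs, Chayes, Cohn and Zhao \cite{BCCZ} and the recent $L\log L$ theory of Mehrdad \cite{Meh}. Fekete and Kunszenti-Kov\'acs \cite{FKK} extended both lemmas to $L^p$ kernels. Their errors are $O(k^{-\frac14+\frac1{4p}})$ for $p>3$, with a weaker bound for $2<p\le3$, and $O((\ln k)^{-\frac12+\frac1{2p}})$ for $p>2$. They deduced almost sure convergence of samples for $p>4$. For vector valued kernels they obtained an upper bound in the First Sampling Lemma in finite dimensions, and left open both the infinite dimensional case and the Second Sampling Lemma.

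The exponent $1/4$ has since been improved for closely related problems. Rudelson and Vershynin \cite{RV} had already bounded the expected cut norm of a random submatrix with an additive error of order $k^{-1/2}$, at the price of a constant factor in the main term. In 2026, Bender and Krauthgamer \cite{BK}, Bei and Wu \cite{BW} and He \cite{He} showed that $k$ sampled vertices determine the maximum cut density up to $O(k^{-1/2})$. The estimates of \cite{BK,BW} need only second moments of the weights, and \cite{BW} covers general multilinear objectives, among them the one-sided cut norm of a matrix. The order $k^{-1/2}$ for the mean error of a real $L^2$ kernel should therefore be credited to these works.

We go past this order of magnitude in two directions. First, we identify the error itself up to $o(k^{-1/2})$ for every $L^2$ kernel, with no uniqueness or stability assumption on its optimal cuts. This gives the limit law of the error and the exact constant in its mean. Second, we prove the optimal deviation inequality for every $p>1$, including kernels of infinite variance. We also determine the spaces in which a vector valued First Sampling Lemma holds. Lastly, we show that unboundedness costs nothing in the rate of the Second Sampling Lemma, even for Hilbert space valued kernels.

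\section{Main results}\label{sec:main}

Let $X_0,X_1,\ldots$ be independent and uniform on $[0,1]$, let $k\ge2$, and put $X=(X_1,\ldots,X_k)$. A \emph{kernel} is a symmetric integrable function $U$ on $[0,1]^2$; in this section it is real valued. Its sample $\mc U_X$ is the step function on the uniform $k\times k$ grid with value $U(X_i,X_j)$ on the cell $(i,j)$ if $i\ne j$, and value $0$ if $i=j$. As usual,
\[
\cut U=\sup_{S,T\subseteq[0,1]}\Big|\int_{S\times T}U\Big|,
\qquad
\dcut(U,W)=\inf_{\pi}\cut{U-W\circ\pi},
\]
where $\pi$ runs over the measure preserving bijections of $[0,1]$, acting on both variables. The letters $c,C$ denote positive absolute constants, and $C_p$ denotes a constant depending only on $p$. Their values may change from line to line.

For $\eta\in(0,1)$ put
\[
\mc E_p(U,k,\eta)=
\begin{cases}
\|U\|_p\,k^{-1+\frac1p}\eta^{-\frac1p}, & 1<p\le2,\\[4pt]
\|U\|_2\sqrt{\dfrac{\ln(2/\eta)}k}+\|U\|_p\,k^{-1+\frac1p}\eta^{-\frac1p}, & 2<p<\infty.
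\end{cases}
\]
This is the shape of the Fuk--Nagaev bound for an average of $k$ independent variables.

\begin{theorem}[Sharp First Sampling Lemma]\label{thm:first}
Let $1<p<\infty$, $U\in L^p_{sym}([0,1]^2)$, $k\ge2$ and $\eta\in(0,1)$. With probability at least $1-\eta$,
\[
\big|\cut{\mc U_X}-\cut U\big|\le C_p\,\mc E_p(U,k,\eta).
\]
\end{theorem}

\begin{remark}
For $p>2$ and $\eta=k^{-\phi p}$, the error is $O(\sqrt{\ln k/k}+k^{-1+\frac1p+\phi})$. With a failure probability of the same order, \cite[Theorem 2.1]{FKK} bounds the upward deviation by $O(k^{-\frac14+\frac1{4p}}+k^{-\frac12+\frac1p+\phi}\sqrt{\ln k})$, and the downward deviation by the second of these terms. Thus both sides are improved. Our bound is optimal on the unit ball of $L^p$, up to the value of $C_p$, for all $k\geq 2$ and $\eta\le c$; see Section \ref{sec:proof}.
\end{remark}

To describe the exact asymptotics, let $K$ be the set of measurable functions $[0,1]\to[0,1]$, and write $Uf(x)=\int U(x,y)f(y)\,dy$ and $h_+=\max\{h,0\}$. Define
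\begin{align*}
\mc O&=\Big\{(\sigma,f,g)\in\{\pm1\}\times K\times K:\ \sigma\int f\,Ug=\cut U\Big\},\\
\mc F&=\big\{(\sigma Uf)_++(\sigma Ug)_+:\ (\sigma,f,g)\in\mc O\big\}.
\end{align*}
So $\mc O$ is the nonempty set of optimal fractional cuts, and a function in $\mc F$ records what each point contributes to such a cut. Let $G$ be the centred Gaussian process on $L^2([0,1])$ with covariance $\int\psi\psi'-\int\psi\int\psi'$. Put $\zeta_U=\sup_{\psi\in\mc F}G(\psi)$, where the supremum is taken over a countable dense subset.

\begin{theorem}[Limit law]\label{thm:limit}
Let $U\in L^2_{sym}([0,1]^2)$. As $k\to\infty$,
\begin{equation}\label{eq:expansion}
\cut{\mc U_X}=\cut U+\sup_{\psi\in\mc F}\Big(\frac1k\sum_{i=1}^k\psi(X_i)-\int\psi\Big)+o_{\Prob}(k^{-1/2}).
\end{equation}
The variable $\zeta_U$ is integrable, $\sqrt k\,(\cut{\mc U_X}-\cut U)$ converges to it in distribution, and
\[
\E\cut{\mc U_X}=\cut U+\frac{\E\zeta_U+o(1)}{\sqrt k}.
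\]
If $\mc F$ consists of a single element $\psi$ of $L^2$, then $\zeta_U$ is centred normal with variance $\int\psi^2-4\cut U^2$. In all other cases $\E\zeta_U>0$.
\end{theorem}

\begin{remark}
Limits of this form are familiar for optimal values of stochastic programs \cite{Sha}, where they follow from a functional central limit theorem for the objective. There is no such theorem here. Sampled cut values need not even converge uniformly over $S,T\subseteq[0,1]$, since $S$ and $T$ may be the sample itself.

As an example, let $U(x,y)=\chi(x)\chi(y)$ with $\chi=\one_{[0,1/2]}-\one_{(1/2,1]}$. Then $\mc F=\{\one_{[0,1/2]},\one_{(1/2,1]},\frac12\}$. Hence $\zeta_U$ has the law of $|N(0,\frac14)|$, and $\E\cut{\mc U_X}-\cut U\sim(2\pi k)^{-1/2}$.
\end{remark}

For the cut distance, the relevant size of a nonzero kernel is
\[
\Lambda(U)=\int|U|\sqrt{\ln\big(e+|U|/\|U\|_1\big)},
\]
and we set $\Lambda(0)=0$.

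\begin{theorem}[Sharp Second Sampling Lemma]\label{thm:second}
Let $U$ be a kernel and $k\ge2$. Then
\[
\E\,\dcut(U,\mc U_X)\le \frac{C\Lambda(U)}{\sqrt{\ln k}}.
\]
If $U\in L^p$ with $1<p<\infty$, then $\Lambda(U)\le\sqrt{2p/(p-1)}\,\|U\|_p$, and with probability at least $1-k^{1-p}(\ln k)^{p/2}$,
\[
\dcut(U,\mc U_X)\le \frac{C_p\|U\|_p}{\sqrt{\ln k}}.
\]
The same statements hold for kernels with values in a separable Hilbert space.
\end{theorem}

Proposition \ref{prop:sharp2} shows that the square root of the logarithm in $\Lambda$ cannot be weakened.

\begin{cor}\label{cor:as}
For $k\ge2$ let $X^{(k)}$ be uniform on $[0,1]^k$, with an arbitrary joint distribution. If $U\in L^2_{sym}([0,1]^2)$, then $\dcut(U,\mc U_{X^{(k)}})\to0$ almost surely. If the $X^{(k)}$ are independent, this fails for some kernel that lies in every $L^p$ with $p<2$.
\end{cor}

When the $X^{(k)}$ are the initial segments of a single sequence, integrability alone is known to suffice \cite[Theorem 2.14]{BCCZ}.

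Following \cite{FKK}, we treat separately the ``dispersion'' $\cut{\mc U_X}-\E\cut{\mc U_X}$ (Section \ref{sec:disp}) and the ``systematic error'' $\E\cut{\mc U_X}-\cut U$ (Section \ref{sec:bias}). Section \ref{sec:proof} combines them into Theorem \ref{thm:first}. Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}. Its main new ingredient is a penalised form of the comparison principle of \cite{BW}, which ties an optimal cut of the sample to a nearby optimal cut of $U$. Section \ref{sec:vector} deals with vector valued kernels, and Section \ref{sec:second} with the cut distance.

\section{Preliminaries}\label{sec:prelim}

We work from the start in the vector valued setting of \cite[Section 8]{FKK}. Let $Z$ be a separable real Banach space with unit ball $B$, and let $\mc Z$ be its dual, with norm $|\cdot|$. A $\mc Z$-valued kernel is a symmetric weak-$*$ measurable function $U$ with $|U|\in L^1$. We write $\|U\|_p$ for the $L^p$ norm of $|U|$, and set
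\[
U_\theta=\langle\theta,U\rangle,\qquad \cut U=\sup_{\theta\in B}\cut{U_\theta}.
\]
The real case is $\mc Z=\R$.

Changing $U$ on a null set almost surely leaves $\mc U_X$ unchanged. We may therefore assume that $U$ is symmetric everywhere, that $U(x,x)=0$, and that every section $|U(x,\cdot)|$ is integrable, and square integrable if $U\in L^2$. In particular, $Uf$ is defined at every point.

Let $X'$ be an independent copy of $X$, and let $\eps_1,\ldots,\eps_k$ be independent uniform signs, independent of $X_0,X,X'$. For a function $h$ on $[0,1]$ put
\[
Ph=\int h,\quad P_kh=\frac1k\sum_ih(X_i),\quad P_k'h=\frac1k\sum_ih(X_i'),\quad P_k^\eps h=\frac1k\sum_i\eps_ih(X_i).
\]
For a real kernel $U$ and $s,t\in\R^k$ put
\begin{gather*}
\wh Ut(x)=\frac1k\sum_jU(x,X_j)t_j,\qquad \wt Ut(x)=\frac1k\sum_jU(x,X_j')t_j,\\
Q_U(s,t)=\frac1{k^2}\sum_{i,j}U(X_i,X_j)s_it_j.
\end{gather*}
By bilinearity, for a $\mc Z$-valued kernel we have
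\begin{equation}\label{eq:frac}
\cut{\mc U_X}=\sup_{\theta\in B}\ \max_{s,t\in[0,1]^k}Q_{U_\theta}(s,t),
\qquad
\cut U=\sup_{\theta\in B}\ \max_{f,g\in K}P(f\,U_\theta g).
\end{equation}
We give $K$ the weak-$*$ topology of $L^\infty$, in which it is compact and metrisable. For real $U$, dominated convergence shows that $f\mapsto Uf$ is continuous from $K$ to $L^1$, and to $L^2$ if $U\in L^2$. Hence $P(f\,Ug)$ is continuous on $K^2$, and $\mc O$ is nonempty and compact. All the random suprema below can be restricted to countable dense sets of parameters, so they are measurable.

We quote three standard results. The first consists of the contraction principle \cite[(4.20)]{LT} and a consequence of the Efron--Stein inequality \cite[Chapter 3]{BLM}.

\begin{lemma}\label{le:rad}
For a nonempty bounded set $A\subset\R^k$,
\[
\E\sup_{v\in A}\sum_i\eps_i(v_i)_+\le\E\sup_{v\in A}\sum_i\eps_iv_i,
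\qquad
\Var\Big(\sup_{v\in A}\sum_i\eps_iv_i\Big)\le4\sup_{v\in A}\sum_iv_i^2.
\]
\end{lemma}

\begin{lemma}[Freedman \cite{Fre}]\label{le:freedman}
Let $D_1,\ldots,D_k$ be martingale differences with $|D_a|\le b$, and let $V$ be the sum of their conditional variances. For $v,L>0$,
\[
\Prob\Big(\Big|\sum_aD_a\Big|\ge\sqrt{2vL}+\tfrac23bL\ \text{ and }\ V\le v\Big)\le2e^{-L}.
\]
\end{lemma}

For a real kernel $u$, write $\bar u_k=\frac1{k(k-1)}\sum_{i\ne j}u(X_i,X_j)$.

\begin{lemma}[Hoeffding {\cite[Section 5]{Hoe}}]\label{le:hoeffding}
For convex $\varphi\ge0$ and $n=\lfloor k/2\rfloor$,
\[
\E\varphi(\bar u_k)\le\E\varphi\Big(\frac1n\sum_{i=1}^nu(X_{2i-1},X_{2i})\Big).
\]
\end{lemma}

Rosenthal's inequality \cite{Ros} states that $\|\sum Y_i\|_p\le C_p\big(\sum\E Y_i+(\sum\E Y_i^p)^{1/p}\big)$ for independent $Y_i\ge0$ and $p\ge1$. Together with Lemma \ref{le:hoeffding}, it gives
\begin{equation}\label{eq:ros}
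(\E\bar u_k^{\,p})^{1/p}\le C_p\big(\|u\|_1+k^{-1+1/p}\|u\|_p\big)\qquad\text{for }u\ge0.
\end{equation}

We also need symmetrisation for classes of functions that depend on the sample. This device is used for the maximum cut in \cite[Section 2]{BK}.

\begin{lemma}\label{le:sym}
Let $\mc G_X\subseteq\mc G_{X,X'}$ be classes of integrable functions. Suppose that the first depends only on $X$, and that the second is unchanged when any $X_i$ is exchanged with $X_i'$. Provided the suprema involved are integrable,
\[
\E\sup_{h\in\mc G_X}(P_k-P)h\le2\,\E\sup_{h\in\mc G_{X,X'}}P_k^\eps h.
\]
\end{lemma}

\begin{proof}
Given $X$, we have $Ph=\E_{X'}P_k'h$ for $h\in\mc G_X$. So the left side is at most $\E\sup_{\mc G_{X,X'}}(P_k-P_k')h$. Exchanging $X_i$ and $X_i'$ whenever $\eps_i=-1$ shows that this equals
\[
\E\sup_{h\in\mc G_{X,X'}}\frac1k\sum_i\eps_i\big(h(X_i)-h(X_i'))\big).
\]
Split this supremum into two. The two parts have the same distribution.
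\end{proof}

Finally, for a $\mc Z$-valued kernel put
\[
\xi_U(y)=\frac1k\sum_{i=1}^k\eps_iU(X_i,y),\qquad\rho_k(U)=\E|\xi_U(X_0)|.
\]
For $1\le j\le k$, the sum $\xi_U(X_j)$ is distributed as $\xi_U(X_0)$ with one term deleted. Hence $\E|\xi_U(X_j)|\le\rho_k(U)$ by Jensen's inequality.

The space $\mc Z$ has \emph{type} $r\in[1,2]$ with constant $T_r$ if $\E|\sum\eps_iz_i|\le T_r(\sum|z_i|^r)^{1/r}$ for all finite sequences $(z_i)$ in $\mc Z$. In that case Jensen's inequality gives
\begin{equation}\label{eq:type}
\rho_k(U)\le T_r\|U\|_r\,k^{-1+1/r}.
\end{equation}
For $\R$, and for any Hilbert space, one can take $T_r=1$ for every $r\in[1,2]$.

\section{First Sampling Lemma: the ``dispersion'' term}\label{sec:disp}

In this section $F=\Phi(\mc U_X)$. Here $\Phi$ is either the cut norm or, for Hilbert space valued kernels, the cut distance from a fixed kernel. We use only that $|\Phi(W)-\Phi(W')|\le\|W-W'\|_1$. The martingale below is that of \cite[Section 4]{FKK}. The gain comes from estimating its conditional variances as well as its increments.

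\begin{lemma}\label{le:bernstein}
If $U\in L^2$, then $\Var F\le4\|U\|_2^2/k$. If moreover $|U|\le M$ and $L>0$, then with probability at least $1-3e^{-L}$,
\[
|F-\E F|\le9\|U\|_2\sqrt{L/k}+6ML/k.
\]
\end{lemma}

\begin{proof}
Let $F_a$ be the value of $\Phi$ after row and column $a$ of $\mc U_X$ are set to zero. It does not depend on $X_a$, and
\[
|F-F_a|\le\Delta_a:=\frac2{k^2}\sum_{j\ne a}|U(X_a,X_j)|.
\]
Write $\E_a$ for expectation given $X_1,\ldots,X_a$. Then
\[
D_a:=\E_aF-\E_{a-1}F=\E_a(F-F_a)-\E_{a-1}(F-F_a),
\]
so $\E_{a-1}D_a^2\le\E_{a-1}\Delta_a^2$. Since $\E\Delta_a^2\le4\|U\|_2^2/k^2$, the variance bound follows.

Now let $|U|\le M$. We may assume $L\le k$, because $|F-\E F|\le2M$. Note that $|D_a|\le4M/k$. Put $w(x)=\|U(x,\cdot)\|_2$, so that $0\le w\le M$ and $Pw\le\|U\|_2$. By the conditional Minkowski inequality,
\[
(\E_{a-1}\Delta_a^2)^{1/2}\le\frac2{k^2}\Big(\sum_{j<a}w(X_j)+(k-a)\|U\|_2\Big)\le\frac2k\big(P_kw+\|U\|_2\big).
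\]
As $e^x\le1+2x$ on $[0,1]$, we have $\E e^{kP_kw/M}\le e^{2k\|U\|_2/M}$. Hence $P_kw\le2\|U\|_2+ML/k$ outside an event of probability at most $e^{-L}$. Outside that event, the conditional variances add up to at most
\[
v=\frac4k\big(3\|U\|_2+ML/k\big)^2.
\]
Lemma \ref{le:freedman} completes the proof, since $6\sqrt2<9$ and $2\sqrt2+8/3<6$.
\end{proof}

\begin{prop}\label{prop:disp}
Let $U\in L^p$, $1<p<\infty$, be a kernel with values in any $\mc Z$. With probability at least $1-\eta$ we have $|F-\E F|\le C_p\,\mc E_p(U,k,\eta)$.
\end{prop}

\begin{proof}
Assume $U\ne0$. Put $M=k^{1/p}\|U\|_p$, $V=U\one_{\{|U|\le M\}}$, $u=|U-V|$ and $F^*=\Phi(\mc V_X)$. Then $|F-F^*|\le\bar u_k$ and $\|u\|_1\le M^{1-p}\|U\|_p^p=M/k$. By \eqref{eq:ros}, the $L^p$ norm of $\bar u_k$ is at most $C_pM/k$. So, by Markov's inequality, with probability at least $1-\eta/2$,
\[
|F-F^*|+|\E F-\E F^*|\le C_p\eta^{-1/p}M/k=C_p\|U\|_pk^{-1+1/p}\eta^{-1/p}.
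\]
Apply Lemma \ref{le:bernstein} to $V$ with $L=\ln(6/\eta)$. Since $1\le L\le C_p\eta^{-1/p}$, the term $ML/k$ obeys the same bound. If $p>2$, the remaining term $\|V\|_2\sqrt{L/k}$ is at most $C\|U\|_2\sqrt{\ln(2/\eta)/k}$. If $p\le2$, then $\|V\|_2^2\le M^{2-p}\|U\|_p^p=M^2/k$, so that term is at most $ML/k$.
\end{proof}

\section{Bounds on the ``systematic error'' term}\label{sec:bias}

\subsection{A penalised comparison}
The next lemma is deterministic. For $\lambda=0$ it is the bilinear case of the comparison principle of Bei and Wu \cite{BW}, and we use their auxiliary maximisation. The penalty terms, present for $\lambda=1$, are needed for the limit law.

\begin{lemma}\label{le:compare}
Let $U$ be a real kernel and $X,s,t\in[0,1]^k$. Let $\lambda=0$, or let $\lambda=1$ and $U\in L^2$; terms multiplied by $\lambda=0$ are omitted. There are $f,g\in K$ such that the functions
\[
a=\tfrac12(\wh Ut+Ug)+\lambda U(\wh Us-Uf),\qquad
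b=\tfrac12(\wh Us+Uf)+\lambda U(\wh Ut-Ug)
\]
satisfy
\[
Q_U(s,t)-P(f\,Ug)+\lambda\|\wh Us-Uf\|_2^2+\lambda\|\wh Ut-Ug\|_2^2\le(P_k-P)(a_++b_+).
\]
\end{lemma}

\begin{proof}
Let $(f,g)$ maximise over $K^2$ the continuous function
\[
P(f\,\wh Ut)+P(g\,\wh Us)+P(f\,Ug)-\lambda\|\wh Us-Uf\|_2^2-\lambda\|\wh Ut-Ug\|_2^2.
\]
For $f'\in K$, its derivative in the direction $(f'-f,0)$ is $2P((f'-f)a)$, which must be nonpositive. Taking $f'=\one_{\{a>0\}}$ gives $P(fa)=Pa_+$. In the same way $P(gb)=Pb_+$.

By the symmetry of $U$, we have $\frac1k\sum_is_i\,Uh(X_i)=P(h\,\wh Us)$ and $P(f\,Uh)=P(h\,Uf)$. Therefore
\begin{align*}
(P_k-P)a_+&\ge\frac1k\sum_is_ia(X_i)-P(fa)\\
&=\tfrac12\big[Q_U(s,t)+P(g\,\wh Us)-P(f\,\wh Ut)-P(f\,Ug)\big]+\lambda\|\wh Us-Uf\|_2^2.
\end{align*}
Likewise,
\[
(P_k-P)b_+\ge\tfrac12\big[Q_U(s,t)+P(f\,\wh Ut)-P(g\,\wh Us)-P(f\,Ug)\big]+\lambda\|\wh Ut-Ug\|_2^2.
\]
Adding the two inequalities proves the lemma.
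\end{proof}

\subsection{Lower and upper bounds}
The upper bound below follows the symmetrisation and contraction scheme of \cite{RV,BK}. The point to note is that the additional supremum over $\theta$ passes through every step.

\begin{prop}\label{prop:bias}
For every $\mc Z$-valued kernel $U$,
\[
-\frac1k\cut U\le\E\cut{\mc U_X}-\cut U\le6\rho_k(U).
\]
\end{prop}

\begin{proof}
For the lower bound we argue as in \cite[Lemma 5.1]{FKK}. Fix $\theta,f,g$, and put $s_i=f(X_i)$ and $t_i=g(X_i)$. Then $\E Q_{U_\theta}(s,t)=(1-\frac1k)P(f\,U_\theta g)$, and \eqref{eq:frac} applies.

For the upper bound, apply Lemma \ref{le:compare} with $\lambda=0$ to each $U_\theta$. By \eqref{eq:frac},
\[
\cut{\mc U_X}-\cut U\le\sup_{\theta\in B,\ t\in[0,1]^k,\ g\in K}(P_k-P)\big(\wh{U_\theta}t+U_\theta g\big)_+.
\]
Let $\mc A$ be the class of all $h=\wh{U_\theta}t+\wt{U_\theta}t'+U_\theta g$ with $\theta\in B$, $t,t'\in[0,1]^k$ and $g\in K$. It is invariant under exchanging $X_i$ and $X_i'$. By Lemmas \ref{le:sym} and \ref{le:rad},
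\[
\E\cut{\mc U_X}-\cut U\le2\,\E\sup_{h\in\mc A}P_k^\eps h_+\le2\,\E\sup_{h\in\mc A}P_k^\eps h.
\]
For $h\in\mc A$, changing the order of summation gives
\begin{equation}\label{eq:swap}
P_k^\eps h=\frac1k\sum_jt_j\langle\theta,\xi_U(X_j)\rangle+\frac1k\sum_jt_j'\langle\theta,\xi_U(X_j')\rangle+P\big(g\langle\theta,\xi_U\rangle\big).
\end{equation}
This is at most $P_k|\xi_U|+P_k'|\xi_U|+P|\xi_U|$, whose expectation is at most $3\rho_k(U)$.
\end{proof}

\section{Proof of Theorem \ref{thm:first}}\label{sec:proof}

\subsection{The bound}
Let $r=\min\{p,2\}$. By Proposition \ref{prop:bias} and \eqref{eq:type},
\[
\big|\E\cut{\mc U_X}-\cut U\big|\le6\|U\|_rk^{-1+1/r}\le C\,\mc E_p(U,k,\eta).
\]
Combining this with Proposition \ref{prop:disp} proves the theorem. \qed

For $U\in L^2$, the same estimate and Lemma \ref{le:bernstein} give
\begin{equation}\label{eq:L2}
\E\big(\cut{\mc U_X}-\cut U\big)^2\le40\|U\|_2^2/k.
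\end{equation}

\subsection{Optimality}
If $U(x,y)=g(x)+g(y)$ with $g\ge0$, then
\begin{equation}\label{eq:additive}
\cut U=2Pg,\qquad\cut{\mc U_X}=2\big(1-\tfrac1k\big)P_kg.
\end{equation}
Let $\eta\le1/8$, $\alpha=2\eta/k$ and $g=\alpha^{-1/p}\one_{[0,\alpha]}$, so that $\|U\|_p\le2$. With probability at least $1-e^{-2\eta}>\eta$, some $X_i$ lies in $[0,\alpha]$. In that case
\[
\cut{\mc U_X}-\cut U\ge(1-4\eta)\,\alpha^{-1/p}/k\ge\tfrac14k^{-1+1/p}\eta^{-1/p}.
\]
So the polynomial term of $\mc E_p$ is necessary.

Next take $g=\one_{[0,1/2]}$. Then $\cut{\mc U_X}-\cut U\le2(P_kg-\frac12)$. By the standard lower bound for binomial tails, this is below $-c\sqrt{\ln(2/\eta)/k}$ with probability greater than $\eta$ whenever $e^{-ck}\le\eta\le c$. For $\eta<e^{-ck}$, the polynomial term dominates up to a factor $C_p$.

\section{The limit law}\label{sec:limit}

In this section $U$ is real, and by homogeneity we assume $\|U\|_2\le1$. Consider the random class of functions
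\[
\mc H_X=\big\{\wh Ut+Ug:\ t\in[-1,1]^k,\ \|g\|_2\le4\big\}.
\]
It contains $\sigma Uf$ for all $\sigma=\pm1$ and $f\in K$. Define the nonnegative variables
\begin{align*}
\Gamma_k&=\sup_{h\in\mc H_X}(P_k-P)h_+,\\
\Omega_k(\delta)&=\sup\big\{(P_k-P)(h_+-h'_+):\ h,h'\in\mc H_X,\ \|h-h'\|_2<\delta\big\}.
\end{align*}

\subsection{Equicontinuity}
Although $\mc H_X$ depends on the sample, the empirical process over it is asymptotically equicontinuous.

\begin{lemma}\label{le:equi}
We have $\E\Gamma_k\le12/\sqrt k$ and $\displaystyle\lim_{\delta\to0}\limsup_{k\to\infty}\sqrt k\,\E\Omega_k(\delta)=0$.
\end{lemma}

\begin{proof}
Let $\mc T$ be the set of triples $\tau=(t,t',g)$ with $t,t'\in[-1,1]^k$ and $\|g\|_2\le4$. For a real kernel $R\in L^2$, normalised as in Section \ref{sec:prelim}, put
\[
h_\tau^R=\wh Rt+\wt Rt'+Rg,
\]
and abbreviate $h_\tau=h_\tau^U$. The class $\{h_\tau:\tau\in\mc T\}$ contains $\mc H_X$ and is invariant under exchanging $X_i$ and $X_i'$. Computing as in \eqref{eq:swap}, and using $\E\|\xi_R\|_2^2=\|R\|_2^2/k$, we get
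\begin{equation}\label{eq:radR}
\E\sup_\tau P_k^\eps h_\tau^R\le\E\big(P_k|\xi_R|+P_k'|\xi_R|+4\|\xi_R\|_2\big)\le6\|R\|_2/\sqrt k.
\end{equation}
With $R=U$, Lemmas \ref{le:sym} and \ref{le:rad} now give the bound on $\E\Gamma_k$.

Write $\|h\|_X=(P_kh^2)^{1/2}$. For every $\tau$ and $x$,
\[
|h_\tau^R(x)|\le P_k|R(x,\cdot)|+P_k'|R(x,\cdot)|+4\|R(x,\cdot)\|_2.
\]
So Minkowski's inequality yields
\begin{equation}\label{eq:env}
\E\sup_\tau\|h_\tau^R\|_2^2\le36\|R\|_2^2,\qquad\E\sup_\tau\|h_\tau^R\|_X^2\le36\|R\|_2^2.
\end{equation}

Fix $\beta>0$. Write $U=V+R$ with $\|R\|_2\le\beta$, where $V$ is a symmetric step function on $m$ equal intervals $I_1,\ldots,I_m$ that vanishes on the diagonal cells. Such step functions are dense in $L^2_{sym}$. Then $h_\tau=h_\tau^V+h_\tau^R$. Each $h_\tau^V$ is constant on the $I_l$ and bounded by $6\|V\|_\infty$.

\smallskip
\underline{Step 1: comparing the two norms.} Let
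\[
r_k=\sup\big\{\|h_\tau-h_{\tau'}\|_X:\ \|h_\tau-h_{\tau'}\|_2<\delta\big\}.
\]
A function $v$ that is constant on the $I_l$ satisfies $\|v\|_X\le\kappa_k\|v\|_2$, where $\kappa_k^2=m\max_lP_k\one_{I_l}$. Hence
\[
r_k\le\kappa_k\Big(\delta+2\sup_\tau\|h_\tau^R\|_2\Big)+2\sup_\tau\|h_\tau^R\|_X.
\]
By the law of large numbers, $\E\kappa_k^2\to1$. So \eqref{eq:env} and the Cauchy--Schwarz inequality give $\limsup_k\E r_k\le\delta+24\beta$. Since $r_k$ does not depend on $\beta$,
\begin{equation}\label{eq:rk}
\limsup_{k\to\infty}\E r_k\le\delta.
\end{equation}

\smallskip
\underline{Step 2: a finite cover.} Choose functions $v_1,\ldots,v_N$, constant on the $I_l$, such that the sets
\[
\mc T_n=\big\{\tau:\ \|h_\tau^V-v_n\|_\infty<\beta/\sqrt m\big\}
\]
always cover $\mc T$. The number $N$ depends only on $V$ and $\beta$, and not on $k$ or $\delta$.

Condition on $X$ and $X'$. We have $\E_\eps P_k^\eps v_n=0$ and $\sum_l\E_\eps|P_k^\eps\one_{I_l}|\le\sqrt{m/k}$. So for nonempty $\mc T_n$, Lemma \ref{le:rad} gives
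\[
\E_\eps\sup_{\tau\in\mc T_n}P_k^\eps(h_\tau)_+
\le\E_\eps\sup_{\tau\in\mc T_n}P_k^\eps(h_\tau-v_n)
\le\frac\beta{\sqrt k}+\E_\eps\sup_{\tau\in\mc T}P_k^\eps h_\tau^R=:e_k.
\]
By \eqref{eq:radR}, $\E e_k\le7\beta/\sqrt k$.

\smallskip
\underline{Step 3: the maximum over the cover.} For each pair $n,n'$ for which the following set is nonempty, let
\[
Y_{n,n'}=\sup\big\{P_k^\eps\big((h_\tau)_+-(h_{\tau'})_+\big):\ \tau\in\mc T_n,\ \tau'\in\mc T_{n'},\ \|h_\tau-h_{\tau'}\|_2<\delta\big\}.
\]
By Step 2 and the symmetry of the signs, $\E_\eps Y_{n,n'}\le2e_k$. By Lemma \ref{le:rad}, $\Var_\eps Y_{n,n'}\le4r_k^2/k$. Consequently
\[
\E_\eps\max_{n,n'}Y_{n,n'}\le2e_k+\Big(\sum_{n,n'}\Var_\eps Y_{n,n'}\Big)^{1/2}\le2e_k+\frac{2Nr_k}{\sqrt k}.
\]
Lemma \ref{le:sym} gives $\E\Omega_k(\delta)\le2\,\E\max Y_{n,n'}$. Together with \eqref{eq:rk}, this shows that
\[
\limsup_{k\to\infty}\sqrt k\,\E\Omega_k(\delta)\le28\beta+4N\delta.
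\]
Let first $\delta\to0$ and then $\beta\to0$.
\end{proof}

From now on write
\[
A_k=\cut{\mc U_X}-\cut U,\qquad B_k=\sup_{\psi\in\mc F}(P_k-P)\psi.
\]

\subsection{Upper bound}
Fix $\delta>0$. There is $\gamma\in(0,\delta^2/9)$ with the following property: whenever $\sigma=\pm1$ and $f,g\in K$ satisfy $\sigma P(f\,Ug)\ge\cut U-\gamma$, some $(\sigma,f_0,g_0)\in\mc O$ satisfies
\begin{equation}\label{eq:near}
\|Uf-Uf_0\|_2<\delta/2,\qquad\|Ug-Ug_0\|_2<\delta/2.
\end{equation}
Indeed, a sequence of counterexamples with $\gamma\to0$ would have a subsequence converging to a point of $\mc O$. That point would eventually satisfy \eqref{eq:near}, a contradiction.

Let $w(x)=\|U(x,\cdot)\|_2$, and consider the event
\[
E_k=\{P_kw\le2\}\cap\{2\Gamma_k-A_k\le\gamma\}.
\]
Its probability tends to $1$, by the law of large numbers, Lemma \ref{le:equi} and \eqref{eq:L2}.

Fix $X\in E_k$, and choose $\sigma=\pm1$ and $s,t\in[0,1]^k$ with $\sigma Q_U(s,t)=\cut{\mc U_X}$. Apply Lemma \ref{le:compare} to $\sigma U$ with $\lambda=1$. We obtain $f,g\in K$ and
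\[
a=\tfrac\sigma2(\wh Ut+Ug)+U(\wh Us-Uf),\qquad b=\tfrac\sigma2(\wh Us+Uf)+U(\wh Ut-Ug).
\]
Since $\|\wh Us-Uf\|_2\le P_kw+1\le3$, we have $a\in\mc H_X$. Likewise $b\in\mc H_X$. The lemma therefore gives
\begin{multline}\label{eq:key}
A_k+\big(\cut U-\sigma P(f\,Ug)\big)+\|\wh Us-Uf\|_2^2+\|\wh Ut-Ug\|_2^2\\
\le(P_k-P)(a_++b_+)\le2\Gamma_k.
\end{multline}
The three terms after $A_k$ are nonnegative, so each is at most $\gamma$. The bound on the first provides $(\sigma,f_0,g_0)\in\mc O$ satisfying \eqref{eq:near}. The bounds on the other two give
\[
\|a-\sigma Ug\|_2\le\tfrac12\|\wh Ut-Ug\|_2+\|\wh Us-Uf\|_2\le\tfrac32\sqrt\gamma<\delta/2.
\]
Hence $\|a-\sigma Ug_0\|_2<\delta$, and in the same way $\|b-\sigma Uf_0\|_2<\delta$. Returning to \eqref{eq:key}, we conclude that on $E_k$,
\begin{equation}\label{eq:upper}
A_k\le(P_k-P)\big((\sigma Ug_0)_++(\sigma Uf_0)_+\big)+2\Omega_k(\delta)\le B_k+2\Omega_k(\delta).
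\end{equation}

\subsection{Lower bound}
By compactness there are finite sets $\mc O_1\subseteq\mc O_2\subseteq\cdots\subseteq\mc O$ such that for each $(\sigma,f,g)\in\mc O$, some $(\sigma,f',g')\in\mc O_n$ has $\|Uf-Uf'\|_2<1/n$ and $\|Ug-Ug'\|_2<1/n$. Let $\mc F_n\subseteq\mc F$ be the corresponding sets of functions. Their union is dense in $\mc F$. The variables $B_{k,n}=\max_{\psi\in\mc F_n}(P_k-P)\psi$ satisfy
\begin{equation}\label{eq:net}
0\le B_k-B_{k,n}\le2\Omega_k(1/n).
\end{equation}

Fix $(\sigma,f,g)\in\mc O$, and let $\psi\in\mc F$ be its function. Optimality in $f$ forces $\sigma f\,Ug=(\sigma Ug)_+$ almost everywhere, and similarly for $g$. Thus
\begin{equation}\label{eq:psi}
\psi=\sigma(f\,Ug+g\,Uf)\ \text{ a.e.},\qquad P\psi=2\cut U.
\end{equation}
The kernel $u(x,y)=\frac\sigma2U(x,y)\big(f(x)g(y)+g(x)f(y)\big)$ therefore has the Hoeffding decomposition
\[
u(x,y)=\tfrac12\psi(x)+\tfrac12\psi(y)-\cut U+z(x,y),
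\]
where $z\in L^2$ and $\int z(x,y)\,dy=0$ for almost every $x$. The variables $z(X_i,X_j)$, $i<j$, are orthogonal, so $\bar z_k=O_{\Prob}(1/k)$. By \eqref{eq:frac},
\[
\cut{\mc U_X}\ge\big(1-\tfrac1k\big)\bar u_k=\cut U+(P_k-P)\psi+O_{\Prob}(1/k).
\]
Take the maximum over the finite set $\mc O_n$ and use \eqref{eq:net}. For each fixed $n$ we get
\begin{equation}\label{eq:lower}
A_k\ge B_k-2\Omega_k(1/n)+O_{\Prob}(1/k).
\end{equation}

\subsection{Proof of Theorem \ref{thm:limit}}
By \eqref{eq:upper}, \eqref{eq:lower}, Lemma \ref{le:equi} and Markov's inequality, $\sqrt k(A_k-B_k)\to0$ in probability. This is \eqref{eq:expansion}.

For fixed $n$, the multivariate central limit theorem shows that $\sqrt kB_{k,n}$ converges in distribution to $\zeta_n=\max_{\psi\in\mc F_n}G(\psi)$. The means converge as well, because the sequence is bounded in $L^2$. Since $B_{k,n}\le2\Gamma_k$, we get $\E\zeta_n\le24$. As $\zeta_n\uparrow\zeta_U$, the variable $\zeta_U$ is integrable. By \eqref{eq:net} and Lemma \ref{le:equi},
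\[
\lim_{n\to\infty}\limsup_{k\to\infty}\sqrt k\,\E|B_k-B_{k,n}|=0.
\]
Hence $\sqrt kB_k$, and with it $\sqrt kA_k$, converges in distribution to $\zeta_U$. By \eqref{eq:L2} the variables $\sqrt kA_k$ are uniformly integrable, so $\sqrt k\,\E A_k\to\E\zeta_U$.

If $\mc F=\{\psi\}$, the variance formula follows from \eqref{eq:psi}. If $\psi,\psi'\in\mc F$ differ in $L^2$, they still have the same integral, and so
\[
\E\zeta_U\ge\E\max\{G(\psi),G(\psi')\}=\|\psi-\psi'\|_2/\sqrt{2\pi}>0.
\]
This completes the proof. \qed

\section{Bounds for vector valued kernels}\label{sec:vector}

In \cite[Section 2]{FKK} it was suspected that, in infinite dimensions, the sampled norm might fail to concentrate around its mean under $L^p$ assumptions. Proposition \ref{prop:disp} shows that it always concentrates. The only possible obstruction is the systematic error, and this is governed by the type of the space.

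\begin{theorem}\label{thm:vector}
Let $\mc Z$ be the dual of a separable Banach space, and let $k\ge2$.
\begin{enumerate}
\item Suppose that $\mc Z$ has type $r\in(1,2]$. Let $U\in L^p$ be a $\mc Z$-valued kernel, where $r\le p<\infty$. With probability at least $1-\eta$,
\[
-C_p\,\mc E_p(U,k,\eta)\le\cut{\mc U_X}-\cut U\le6T_r\|U\|_rk^{-1+1/r}+C_p\,\mc E_p(U,k,\eta).
\]
\item Suppose that $\mc Z$ has no type $r>1$. Then some $\mc Z$-valued kernel with $|U|\le1$ satisfies $\cut{\mc U_X}\ge\cut U+\frac15$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\ell_1^n=(\R^n,\|\cdot\|_1)$ one may take $T_r=\sqrt n$. For $p\ge2$ the systematic error is then at most $6\|U\|_2\sqrt{n/k}$, and the failure probability does not depend on $n$. In \cite[Theorem 8.3]{FKK}, the exponent $p$ has to grow linearly with $n$.
\end{remark}

\begin{proof}
Part (1) follows from Propositions \ref{prop:disp} and \ref{prop:bias} and from \eqref{eq:type}.

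For part (2), first work in $\ell_1^n$ with $n=4k^2$, with the standard basis $(e_l)$ indexed by $\mathbb Z_n$. Split $[0,1]$ into $n$ equal intervals, also indexed by $\mathbb Z_n$, and let $l(x)$ be the index of the interval containing $x$. Put
\[
U(x,y)=\tfrac12\big(e_{l(x)+l(y)}-\nu\big),\qquad\nu=\frac1n\sum_le_l.
\]
Then $|U|\le1$. Given $S$ and $T$, let $f,g\colon\mathbb Z_n\to[0,1]$ be their densities in the intervals, and let $\bar f,\bar g$ be the means of $f,g$. The $l$-th coordinate of $\int_{S\times T}U$ equals
\[
\frac1{2n^2}\sum_{j\in\mathbb Z_n}\big(f(j)-\bar f\big)\big(g(l-j)-\bar g\big).
\]
By the Cauchy--Schwarz inequality, its absolute value is at most $1/(8n)$. Thus $\cut U\le1/8$. On the other hand, $\int\mc U_X=\frac{k-1}{2k}(\nu'-\nu)$ for a probability vector $\nu'$ with at most $k^2$ nonzero entries. So
\[
\cut{\mc U_X}\ge\frac{k-1}k\Big(1-\frac{k^2}n\Big)\ge\frac38.
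\]
By Pisier's theorem \cite{Pis}, a space with no type $r>1$ contains almost isometric copies of $\ell_1^n$ for every $n$. Choose a linear map $J\colon\ell_1^n\to\mc Z$ with $\frac9{10}|z|\le|Jz|\le|z|$. The kernel $JU$ has the required property, since $\frac9{10}\cdot\frac38-\frac18>\frac15$.
\end{proof}

\section{Second Sampling Lemma}\label{sec:second}

In this section kernels take values in $\R$ or in a separable Hilbert space. For a finite partition $\mc P$ of $[0,1]$, the subscript $\mc P$ denotes averaging over its classes or, for functions of two variables, over products of its classes.

We first extend the weak regularity lemma of \cite{FK}, with its usual number of classes, to $L\sqrt{\log L}$. For real $L^p$ kernels with $p>1$ this was done by Dodos, Kanellopoulos and Karageorgos \cite{DKK}, who used the martingale formed by the successive averages of the kernel. We use a martingale formed by the test rectangles instead. It has bounded increments and is therefore subgaussian.

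\begin{lemma}\label{le:reg}
Let $U,V$ be kernels with $|V|\le|U|$ and $0<\Lambda(U)<\infty$, and let $N\ge1$ be an integer. There is a partition $\mc P$ with at most $4^{N-1}$ classes such that $\cut{V-V_{\mc P}}\le20\Lambda(U)/\sqrt N$.
\end{lemma}

\begin{proof}
Let $\mc P_0$ be the trivial partition. Given $\mc P_{n-1}$, choose sets $S_n,T_n$ and a unit vector $\theta_n$ with
\[
\int_{S_n\times T_n}\langle\theta_n,V-V_{\mc P_{n-1}}\rangle\ge\tfrac12\cut{V-V_{\mc P_{n-1}}}.
\]
Let $\mc P_n$ be the partition generated by $\mc P_{n-1}$, $S_n$ and $T_n$. The functions
\[
d_n=\one_{S_n\times T_n}-(\one_{S_n\times T_n})_{\mc P_{n-1}}
\]
are martingale differences on the probability space $[0,1]^2$, and $|d_n|\le1$. Put $Y=\sum_{n=1}^N\theta_nd_n$. Since averaging is self-adjoint,
\begin{equation}\label{eq:dual}
\frac12\sum_{n=1}^N\cut{V-V_{\mc P_{n-1}}}\le\int\langle Y,V\rangle\le\int|U|\,|Y|.
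\end{equation}

By Azuma's inequality in Hilbert space \cite[Theorem 3.5]{Pin}, the set $\{|Y|\ge t\}$ has measure at most $2e^{-t^2/(2N)}$. Hence $y=|Y|/(2\sqrt N)$ satisfies $\int e^{y^2}\le3$. For all $v,y\ge0$ we have
\[
vy\le2v\sqrt{\ln(e+v)}+e^{y^2}.
\]
Indeed, either $y\le2\sqrt{\ln(e+v)}$, or else $vy\le ye^{y^2/4}\le e^{y^2}$. Taking $v=|U|/\|U\|_1$ and integrating gives
\[
\int|U|\,|Y|\le2\sqrt N\big(2\Lambda(U)+3\|U\|_1\big)\le10\sqrt N\,\Lambda(U).
\]
By \eqref{eq:dual}, one of $\mc P_0,\ldots,\mc P_{N-1}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Assume $0<\Lambda(U)<\infty$. Put $M=k^{1/8}\|U\|_1$ and $V=U\one_{\{|U|\le M\}}$. By the definition of $\Lambda$,
\[
\E\|\mc U_X-\mc V_X\|_1\le\|U-V\|_1\le\sqrt8\,\Lambda(U)/\sqrt{\ln k}.
\]
Apply Lemma \ref{le:reg} with $N=1+\lfloor\log_{16}k\rfloor$. We get a partition $\mc P=\{J_1,\ldots,J_q\}$ with $q\le\sqrt k$, such that $W=V_{\mc P}$ satisfies
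\[
|W|\le M,\qquad\cut{V-W}\le C\Lambda(U)/\sqrt{\ln k}.
\]
Proposition \ref{prop:bias} and \eqref{eq:type}, applied to $V-W$, give
\[
\E\cut{\mc V_X-\mc W_X}\le\cut{V-W}+12M/\sqrt k.
\]

Up to an $L^1$ error of $M/k$ from the diagonal cells, $\mc W_X$ is a step function with the same values as $W$, whose classes have measures $P_k\one_{J_l}$. A rearrangement matches these classes with the $J_l$ outside a set of measure $\frac12\sum_l|(P_k-P)\one_{J_l}|$. Therefore
\[
\E\,\dcut(W,\mc W_X)\le\frac Mk+2M\sum_l\sqrt{P\one_{J_l}/k}\le\frac Mk+2M\sqrt{q/k}\le3Mk^{-1/4}.
\]
Since $Mk^{-1/4}\le\Lambda(U)k^{-1/8}$, the triangle inequality along $U,V,W,\mc W_X,\mc V_X,\mc U_X$ proves the bound in expectation.

Next let $1<p\le2$ and $v=|U|/\|U\|_1$, so that $\|v\|_p\ge1$. Jensen's inequality for the probability density $v$ gives
\begin{align*}
\frac{\Lambda(U)^2}{\|U\|_1^2}\le\int v\ln(e+v)&\le\frac1{p-1}\ln\int v(e+v)^{p-1}\le\frac{\ln(e^{p-1}+\|v\|_p^p)}{p-1}\\
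&\le\frac p{p-1}\big(1+\ln\|v\|_p\big)\le\frac p{p-1}\|v\|_p^2.
\end{align*}
This proves the bound on $\Lambda(U)$ for $p\le2$. For $p>2$ it follows from $\Lambda(U)\le\sqrt2\,\|U\|_2$.

Finally, let $\eta=k^{1-p}(\ln k)^{p/2}$, which we may assume to be less than $1$. Then $\mc E_p(U,k,\eta)\le C_p\|U\|_p/\sqrt{\ln k}$. Proposition \ref{prop:disp} with $\Phi=\dcut(U,\cdot)$ gives the high probability bound.
\end{proof}

The following example is a discrete and sparse variant of the hemisphere kernel that Lov\'asz and Szegedy \cite{LSz} used for lower bounds on weak regularity.

\begin{prop}\label{prop:sharp2}
For every $\alpha\ge1$ and all sufficiently large $k$, there is a real kernel with $\|U\|_1=1$ and $0\le U\le Ce^{\alpha^2}$ such that $\dcut(U,\mc U_X)\ge c\alpha/\sqrt{\ln k}$ for every $X$.
\end{prop}

\begin{proof}
Let $d=\lceil4\ln k\rceil$, and let $r=(r_1,\ldots,r_d)$ consist of the first $d$ Rademacher functions. Let $U$ be the indicator of the set
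\[
\Big\{(x,y):\ \sum_ir_i(x)r_i(y)\ge\alpha\sqrt d\Big\},
\]
divided by the measure of this set. By the central limit theorem, that measure is at least $ce^{-\alpha^2}$ for large $k$. For fixed $x$ and uniform $y$, the products $r_i(x)r_i(y)$ are independent uniform signs. By symmetry between the coordinates, $Ur_i=\mu r_i$ for all $i$, with $\mu\ge\alpha/\sqrt d$.

Any rearrangement $W$ of $\mc U_X$ is a step function for a partition $\mc P$ into $k$ sets of measure $1/k$. Let $z\in\R^d$ be the mean of $r$ on one of these sets, and let $|z|$ be its Euclidean norm. Jensen's inequality gives
\[
e^{|z|^2}\le k\int e^{\langle z,r\rangle}\le ke^{|z|^2/2},
\]
so $|z|^2\le2\ln k$. Hence some $i$ has $\|(r_i)_{\mc P}\|_2^2\le2\ln k/d\le1/2$. Put $f=r_i-(r_i)_{\mc P}$. Then $|f|\le2$ and $P(f\,Wr_i)=0$. Splitting $f$ and $r_i$ into positive and negative parts, we obtain
\[
8\cut{U-W}\ge P\big(f\,(U-W)r_i\big)=\mu\big(1-\|(r_i)_{\mc P}\|_2^2\big)\ge\frac\alpha{2\sqrt d}.\qedhere
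\]
\end{proof}

\begin{remark}
These kernels have $\Lambda(U)\le C\alpha$, so they attain the bound of Theorem \ref{thm:second} up to an absolute constant. Letting $\alpha\to\infty$ shows that the bound fails if $\sqrt{\ln(e+v)}$ is replaced by any increasing function of smaller order. Taking $\alpha^2=p/(p-1)$ gives $\|U\|_p\le C$, so the factor $\sqrt{p/(p-1)}$ also has the correct order as $p\to1$.
\end{remark}

It remains to prove the corollary. We use a truncation as in the Hsu--Robbins--Erd\H{o}s theorem on complete convergence.

\begin{proof}[Proof of Corollary \ref{cor:as}]
Let $U\in L^2$ and $\beta>0$. Choose $M$ such that $V=U\one_{\{|U|\le M\}}$ and $u=|U-V|$ satisfy $\|u\|_1\le\beta$. With $\bar u_k$ computed from $X^{(k)}$,
\[
\dcut(U,\mc U_{X^{(k)}})\le\beta+\dcut(V,\mc V_{X^{(k)}})+\bar u_k.
\]
The middle term tends to $0$ almost surely, by Theorem \ref{thm:second} with $p=3$ and the Borel--Cantelli lemma.

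For the last term, split $u$ into $u\one_{\{u>k\}}$ and $u\one_{\{u\le k\}}$. Apply Markov's inequality to the first part. For the second part use the fourth central moment, which Lemma \ref{le:hoeffding} bounds by that of an average of $\lfloor k/2\rfloor$ independent terms. This gives
\[
\Prob(\bar u_k>3\beta)\le\frac1\beta\int_{\{u>k\}}u+\frac C{\beta^4}\Big(k^{-3}\int_{\{u\le k\}}u^4+k^{-2}\|u\|_2^4\Big).
\]
The right side is summable in $k$, because $\sum_{k<u}u\le u^2$ and $\sum_{k\ge u}k^{-3}u^4\le Cu^2$. Hence $\limsup_k\dcut(U,\mc U_{X^{(k)}})\le4\beta$ almost surely. Letting $\beta\to0$ along a sequence proves the first claim.

For the second claim take $U(x,y)=x^{-1/2}+y^{-1/2}$. It lies in $L^p$ for all $p<2$, and $\cut U=4$. With probability at least $c/k$, some coordinate of $X^{(k)}$ is at most $(8k)^{-2}$. By \eqref{eq:additive} we then have $\cut{\mc U_{X^{(k)}}}\ge8$, and so $\dcut(U,\mc U_{X^{(k)}})\ge4$. For independent samples, the second Borel--Cantelli lemma shows that this almost surely happens infinitely often.
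\end{proof}

\end{document}
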